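\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.1in,right=1.1in,top=1in,bottom=1in]{geometry}
\usepackage[normalem]{ulem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{\uline{#1}}}

\title[Slow blow up through the Gaussian energy]{A SHORT PROOF OF SLOW BLOW UP FOR THE FOUR DIMENSIONAL ENERGY CRITICAL HEAT EQUATION}
\author{Claude}
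\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Sun and Wang proved that the equation $\partial_tv=\Delta v+v^3$ on $\R^4$ has a radial solution which concentrates one soliton at a scale asymptotic to $c(T-t)^2|\log(T-t)|^{-4/3}$. We give a short proof of their theorem. It yields at no extra cost all the rates
\[
\|v(t)\|_{L^\infty(\R^4)}\approx\frac{|\log(T-t)|^{\frac{2L}{2L-1}}}{(T-t)^L},\qquad L\ge1,
\]
predicted by Filippas, Herrero and Vel\'azquez. The soliton is used without correctors, and the remainder is controlled by a single first order energy, namely the Giga--Kohn energy with $L$ Laguerre modes taken out of its quadratic part.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This paper is about finite time singularities of
\begin{equation}\label{eq}
\partial_tv-\Delta v=v^3,\qquad v|_{t=0}=v_0,\qquad x\in\R^4 .
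\end{equation}
It is the case $d=4$ of $\partial_tv-\Delta v=|v|^{p-1}v$ with the Sobolev exponent $p=\frac{d+2}{d-2}$. The flow decreases the energy
\[
E(v)=\int\Big(\frac12|\nabla v|^2-\frac14v^4\Big),
\]
and it has the stationary solutions
\[
Q_\lambda(r)=\frac1\lambda Q\Big(\frac r\lambda\Big),\qquad Q(r)=\Big(1+\frac{r^2}{8}\Big)^{-1},\qquad r=|x|,
\]
all of the same energy. A blow-up at time $T$ is said to be of type I when $\sqrt{T-t}\,\|v(t)\|_{L^\infty}$ stays bounded, and of type II otherwise.

Below the Sobolev exponent only type I occurs \cite{GMS}, while for large $d$ and $p$ type II solutions go back to Herrero and Vel\'azquez \cite{HV}; see also \cite{Mi}. At the Sobolev exponent, Filippas, Herrero and Vel\'azquez \cite{FHV} predicted type II blow-up for $3\le d\le6$ by matched asymptotics. Such solutions have been built in \cite{PMWZZ} for $d=3$, in \cite{PMW,Ha5} for $d=5$, and in \cite{Ha6} for $d=6$.

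For $d=4$ the predicted rates are indexed by an integer $L\ge1$. The case $L=1$ is due to Schweyer \cite{Sc}, and del Pino, Musso, Wei and Zhou \cite{PMWZ} recovered it by inner--outer gluing. The case $L=2$ is the theorem of Li, Sun and Wang \cite{LSW}. Following Rapha\"el and Schweyer \cite{RS}, they add five correctors and a radiation term to $Q$, and bound the remainder by energy estimates with up to six derivatives. Zhao \cite{Zh} later treated general $L$ by gluing, which requires a linear theory for the inner problem and a fine approximate solution of a nonlocal equation for the scale. Our purpose is to show that none of these constructions is needed.

\subsection{Statement of the result}

\begin{thm}\label{thm:main}
Let $L\ge1$ be an integer and let $\alpha^*>0$. There is a radial $v_0\in C_c^\infty(\R^4)$ with
\begin{equation}\label{thm:energy}
E(Q)<E(v_0)<E(Q)+\alpha^*
\end{equation}
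whose solution $v$ blows up at a finite time $T$ in the following way. For some $v^*\in H^1(\R^4)$, some $c>0$ and some function $\lambda(t)>0$, we have, as $t\to T$,
\begin{gather}
v(t)-Q_{\lambda(t)}\to v^*\quad\text{in }\dot H^1,\label{thm:conv}\\
\lambda(t)=\Big(c+O\big(|\log(T-t)|^{-\frac14}\big)\Big)\frac{(T-t)^L}{|\log(T-t)|^{\frac{2L}{2L-1}}}.\label{thm:rate}
\end{gather}
Moreover $\|v(t)\|_{L^\infty}\approx1/\lambda(t)$, so the blow-up is of type II.
\end{thm}

\begin{rem}
(i) The case $L=2$ contains \cite[Theorem 1.1]{LSW}. The rates are not new; the contribution here is the proof. Apart from textbook material (local theory, the comparison principle, Sobolev type inequalities, Laguerre polynomials and the Brouwer degree), it uses only the spectrum of the Laplacian on $\mathbb S^4$. Unlike \cite{Sc,LSW}, we do use the comparison principle, once, outside the parabolic zone.

(ii) Several ideas come from earlier work. The expansion in self-similar variables, and the degree argument with vanishing conditions at a final time, are those of \cite{HV,Mi}; Laguerre modes also drive the constructions in \cite{FHV,Ha5,Zh}. The Gaussian energy is due to Giga and Kohn \cite{GK}. Gaussian energy estimates for type II blow-up appear in \cite{HR,CMR2,CGMN}, where they rest on eigenfunctions of an operator with a concentrating potential. Controlling the remainder near a soliton by the dissipation is the method of \cite{CMR1,KM,Ki,JK}, and {\L}ojasiewicz inequalities near bubbles go back to Topping \cite{To}. Our quantity $J$ is a relative of the corrected modulation parameters of \cite{RS,LSW,Ki}.

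(iii) What we add is the observation that the dissipation of the truncated energy \eqref{def:F} is small enough to make the potential $3Q_\nu^2$ a perturbation of the free operator. The rate can then be read off from two scalar identities.
\end{rem}

\subsection{Notations}

All functions are radial on $\R^4$. We write $\int f=\int_0^\infty f(y)y^3\,dy$ and take energies and $L^p$ norms with respect to this measure. We set $\Lambda f=f+y\partial_yf$, $\rho=e^{-y^2/4}$, and
\[
\ip fg=\int fg\rho,\qquad\|f\|^2=\ip ff,\qquad\|f\|_X^2=\|\partial_yf\|^2+\tfrac12\|f\|^2 .
\]
The last norm defines a Hilbert space $X$, and $O_X(a)$ stands for a function whose $X$ norm is $O(a)$. We fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $y\le1$ and $\chi=0$ on $y\ge2$. Finally,
\[
\gamma=L-\tfrac12,\qquad\mu(s)=e^{-\gamma s}s^{-1-\frac1{2\gamma}},\qquad m=\int Q^4=\int|\partial_yQ|^2=4E(Q).
\]
Implicit constants depend on $L$ only. The initial time $s_0$ is large, and $o(1)$ denotes a quantity that tends to $0$ as $s_0\to\infty$, uniformly in $s\ge s_0$ and in all other parameters. Note that $s\mu=o(1)e^{-s/2}$. A prime means $d/ds$.

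\subsection{Strategy of the proof}

We prescribe $T$, pass to self-similar variables $(s,y)$, and write the solution as $w=Q_\nu+\eps$, where $\nu=\lambda/\sqrt{T-t}$. We aim at $\nu\sim c\mu$, with $\eps$ of size $s\mu$.

\step{Step 1: The rate.} Seen from $y\approx1$, the nonlinearity $w^3$ is a point source of mass $16\nu$. So the coefficient $a$ of $w$ along the Laguerre mode with eigenvalue $\gamma$ satisfies $a'+\gamma a\approx2\nu$. The pairing $J=\ip w{\partial_\nu Q_\nu}$ satisfies $J'\approx J/2$, so it must be negligible on a decaying solution. If $a$ is the dominant mode, then $J\approx64\nu|\log\nu|+16a$. Hence
\[
\nu\approx-\frac a{4\gamma s},\qquad a'+\gamma a\approx-\frac a{2\gamma s},
\]
which gives $\nu\sim c\mu$.

\step{Step 2: The remainder.} To justify Step 1, it is enough to show that the higher modes of $\eps$ are smaller than $s\mu$ by some power of $s$. The truncated energy $\cF$ satisfies $\cF'\approx-D^2$, where $D$ measures the higher modes of $\partial_sw$. An elliptic estimate shows that the part of $\eps$ seen by the potential is much smaller than $D$. The spectral gap of the free operator then gives $(2\gamma+1)\cF\le D^2$, up to admissible errors, and so $\cF$ decays fast enough.

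\step{Step 3: The unstable directions.} These are the $L-1$ lower modes, $J$, and the component $\kappa$ of $\eps$ along the soliton. We ask that they vanish at a final time $S$ and estimate them backwards from $S$. A degree argument provides such a solution for each $S$, and we let $S\to\infty$.

\smallskip
Section \ref{sec:profile} collects explicit formulas. Section \ref{sec:trapped} contains the modulation equations and the energy estimate, and Section \ref{sec:closing} concludes. Two functional inequalities are proved in Appendix \ref{app}.

\section{THE PROFILE IN SELF-SIMILAR VARIABLES}\label{sec:profile}

\subsection{The renormalized flow}

We recall the local theory of \eqref{eq}; see \cite{QS}. Each $v_0\in C_c^\infty$ generates a unique maximal solution, which continues as long as its $L^\infty$ norm is bounded. On compact subintervals of its lifespan, it is smooth with bounded derivatives, continuous in $H^1$, and depends continuously on $v_0$ in $W^{1,\infty}$. It satisfies $\frac d{dt}E(v)=-\|\partial_tv\|_{L^2}^2$. This regularity justifies all the computations below.

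Let $T=e^{-s_0}$ and
\[
v(t,x)=\frac{w(s,y)}{\sqrt{T-t}},\qquad y=\frac{|x|}{\sqrt{T-t}},\qquad s=-\log(T-t).
\]
Then
\begin{equation}\label{eq:w}
\partial_sw+\cL w=w^3,\qquad\cL=-\Delta+\tfrac12\Lambda .
\end{equation}
The operator $\cL$ is self-adjoint for $\ip\cdot\cdot$, and $\ip{\cL f}f=\|f\|_X^2$. The Laguerre polynomials $\phi_k(y)=\mathsf L_k^{(1)}(y^2/4)$, $k\ge0$, form an orthogonal basis, and
\begin{equation}\label{laguerre}
\cL\phi_k=(k+\tfrac12)\phi_k,\qquad\phi_k(0)=k+1,\qquad\|\phi_k\|^2=8(k+1),\qquad\ip{\phi_k}{y^{-2}}=2 .
\end{equation}
The last formula follows from $\mathsf L^{(1)}_k=\mathsf L^{(0)}_0+\dots+\mathsf L^{(0)}_k$. Let $\Pi$ be the orthogonal projection onto the span of $\phi_0,\dots,\phi_{L-1}$, and let $f^\perp=f-\Pi f$. This projection is also orthogonal in $X$, and
\begin{equation}\label{gap}
\|f^\perp\|_X^2\ge(\gamma+1)\|f^\perp\|^2 .
\end{equation}

\subsection{The soliton}

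For $0<\nu<\frac12$ we have $Q_\nu=8\nu/(8\nu^2+y^2)$. We set
\[
Z_\nu=\partial_\nu Q_\nu=\nu^{-1}Q_\nu-2Q_\nu^2,\qquad Y_\nu=\nu Q_\nu^2,\qquad W_\nu=\nu Q_\nu^2Z_\nu,\qquad H_\nu=-\Delta-3Q_\nu^2 .
\]
From $-\Delta Q_\nu=Q_\nu^3$, $\Lambda Q_\nu=-\nu Z_\nu$ and $2Y_\nu=Q_\nu-\nu Z_\nu$, we get
\begin{equation}\label{identities}
\cL Q_\nu-Q_\nu^3=-\tfrac\nu2Z_\nu,\qquad H_\nu Z_\nu=0,\qquad H_\nu Y_\nu=-Q_\nu^3,\qquad\Lambda Z_\nu=-Z_\nu-\nu\partial_\nu Z_\nu .
\end{equation}
The explicit formulas also give
\begin{equation}\label{pointwise}
\begin{gathered}
Q_\nu\le\min\big(\nu^{-1},\sqrt2\,y^{-1},8\nu y^{-2}\big),\qquad\nu|Z_\nu|\le Q_\nu,\qquad|\Lambda Y_\nu|\lesssim Y_\nu\le Q_\nu,\\
\nu|\partial_\nu Z_\nu|\lesssim Q_\nu^2,\qquad|W_\nu|+\nu|\partial_\nu W_\nu|+\nu|\partial_\nu(Q_\nu^3)|\lesssim Q_\nu^3 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:soliton}
For $0\le k<L$ we have the bounds
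\begin{equation}\label{sizes}
\begin{gathered}
\|Q_\nu\|+\|Q_\nu\phi_k\|\lesssim\nu|\log\nu|^{\frac12},\qquad\|Q_\nu^2\|+\|Q_\nu\|_X+\nu\|Z_\nu\|_X\lesssim1,\\
\ip{Q_\nu+Q_\nu^3}{|\phi_k|}+|\ip{Q_\nu}{W_\nu}|\lesssim\nu,
\end{gathered}
\end{equation}
and the expansions
\begin{equation}\label{expansions}
\begin{gathered}
\ip{Q_\nu^3}{\phi_k}=16(k+1)\nu+O(\nu^2),\qquad\ip{Z_\nu}{\phi_k}=16+O(\nu),\\
\ip{Q_\nu}{Z_\nu}=64\nu|\log\nu|+O(\nu).
\end{gathered}
\end{equation}
As $\nu\to0$, both $\|Q_\nu\|_X^2$ and $\|Q_\nu^2\|^2$ tend to $m$, and $\nu\ip{Z_\nu}{W_\nu}\to\int(Q\Lambda Q)^2>0$.
\end{lem}

\begin{proof}
Since $\int Q_\nu W_\nu=\frac\nu4\partial_\nu\int Q_\nu^4=0$, we have $|\ip{Q_\nu}{W_\nu}|\lesssim\int y^2Q_\nu^4\lesssim\nu^2$. The other bounds in \eqref{sizes}, and the limits, follow from scaling and \eqref{pointwise}.

Integrating $-\Delta Q_\nu=Q_\nu^3$ gives $\int Q_\nu^3=16\nu$. The first expansion follows, because $|\phi_k\rho-\phi_k(0)|\lesssim y$ and $\int yQ_\nu^3\lesssim\nu^2$. The second follows from \eqref{laguerre} and $|Z_\nu-8y^{-2}|\lesssim\nu y^{-3}$. For the third, use $\ip{Q_\nu}{Z_\nu}=\nu^{-1}\|Q_\nu\|^2+O(\nu)$ and $\|Q_\nu\|^2=64\nu^2(|\log\nu|+O(1))$.
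\end{proof}

Lemma \ref{lem:hardy} and \eqref{pointwise} imply, uniformly in $\nu$,
\begin{equation}\label{potential}
\|Q_\nu f\|+\ip{|Z_\nu|}{|f|}+\ip{Q_\nu^3}{|f|}\lesssim\|f\|_X .
\end{equation}
The estimates \eqref{pointwise}, \eqref{sizes} and \eqref{potential} will often be used without comment.

\section{THE TRAPPED REGIME}\label{sec:trapped}

\subsection{Modulation theory}

\begin{lem}\label{lem:mod}
For $\delta>0$ small, there is a positive $C^1$ function $w\mapsto\nu$ on the open set
\[
\cU=\{Q_\ell+h:\ 0<\ell<\delta,\ \|h\|_X<\delta\}\subset X
\]
such that $\ip{w-Q_\nu}{W_\nu}=0$. It satisfies $|\nu/\ell-1|\lesssim|\ip h{W_\ell}|$ for every such representation $w=Q_\ell+h$.
\end{lem}

\begin{proof}
Let $G(\nu)=\ip{w-Q_\nu}{W_\nu}$. Then $G(\ell)=\ip h{W_\ell}=O(\delta)$ and
\[
\nu\partial_\nu G=-\nu\ip{Z_\nu}{W_\nu}+O\big(\delta+|\log(\nu/\ell)|\big).
\]
By Lemma \ref{lem:soliton}, this is below a negative constant on an interval $|\log(\nu/\ell)|\le\delta_1$, with $\delta_1$ independent of the small $\delta$. So $G$ has exactly one zero there, and this zero obeys the stated bound. If $w$ has two representations, with scales $\ell\le\tilde\ell$, then Lemma \ref{lem:hardy} gives $\ell|Q_\ell(\ell)-Q_{\tilde\ell}(\ell)|\lesssim\delta$. Thus $\ell/\tilde\ell=1+O(\delta)$, and both give the same zero. The implicit function theorem gives the regularity.
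\end{proof}

For $w\in\cU$ we write $w=Q_\nu+\eps$, drop the index $\nu$ from $Z,Y,W,H$, and set
\[
g=\eps^\perp,\qquad a_k=\frac{\ip w{\phi_k}}{\|\phi_k\|^2}\quad(0\le k<L),\qquad J=\ip wZ,\qquad\kappa=\ip\eps{Q_\nu^3}.
\]
By \eqref{sizes},
\begin{equation}\label{decomp}
\eps=\sum_{k<L}\big(a_k+O(\nu)\big)\phi_k+g .
\end{equation}
The unstable directions are gathered in the vector
\[
\Phi=(a_0,\dots,a_{L-2},J,\kappa)\in\R^{L+1}.
\]

We now choose the initial data. Let $\mu_0=\mu(s_0)$. For $p=(p_0,\dots,p_L)$ in $\mathbb D=(-1,1)^{L+1}$, put
\[
\ell=\Big(1+\frac{p_{L-1}}3\Big)\mu_0,\qquad\psi_p=-4\gamma\phi_{L-1}+\sum_{k\le L-2}p_k\phi_k,
\]
and
\begin{equation}\label{data}
w(s_0,y)=\chi(y/s_0)\big[Q_\ell+s_0\mu_0(p_LQ_\ell+\psi_p)\big].
\end{equation}
This defines a radial $v_0\in C_c^\infty(\R^4)$. Directly from the formula,
\begin{equation}\label{data:out}
\begin{gathered}
\|w(s_0)-Q_\ell\|_{\dot H^1}+\|(1-\chi)w(s_0)\|_{H^1}=o(1),\qquad\|w(s_0)\|_{L^\infty}\lesssim\mu_0^{-1},\\
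\sup_{y\ge1}|w(s_0)|\lesssim s_0^{2L-1}\mu_0=o(1)e^{-s_0/2}.
\end{gathered}
\end{equation}
Because of the Gaussian weight, the cutoff in \eqref{data} contributes only $O_X(\mu_0^2)$. By \eqref{sizes}, $\ip{w(s_0)-Q_\ell}{W_\ell}=O(s_0\mu_0^2)$. Hence Lemma \ref{lem:mod} gives, at $s=s_0$,
\begin{equation}\label{data:eps}
\nu=\ell\big(1+O(\mu_0)\big),\qquad\eps=s_0\mu_0(p_LQ_\nu+\psi_p)+O_X(\mu_0).
\end{equation}
Using Lemma \ref{lem:soliton} and $|\log\nu|=(\gamma+o(1))s_0$, we deduce that at $s=s_0$
\begin{equation}\label{data:Phi}
a_{L-1}=s_0\mu_0\big(-4\gamma+o(1)\big),\qquad\Phi=s_0\mu_0\big(\mathsf Mp+o(1)\big),
\end{equation}
where $\mathsf M$ is the invertible linear map
\[
\mathsf Mp=\Big(p_0,\dots,p_{L-2},\ \frac{64\gamma}3p_{L-1}+16\sum_{k\le L-2}p_k,\ mp_L\Big).
\]
Fix $K=1+\sqrt m+4\gamma\|\phi_{L-1}\|_X+\sum_{k\le L-2}\|\phi_k\|_X$.

\begin{defn}
A pair $(p,S)\in\mathbb D\times[s_0,\infty)$ is \emph{trapped} if the solution with data \eqref{data} exists on $[s_0,S]$, stays in $\cU$, and satisfies there
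\begin{equation}\label{boot}
\tfrac12\mu<\nu<2\mu,\qquad\|\eps\|_X<Ks\mu .
\end{equation}
\end{defn}

By \eqref{data:eps}, every pair $(p,s_0)$ is trapped. In the rest of this section $(p,S)$ is trapped and $s\in[s_0,S]$. We have $|\log\nu|=\gamma s+O(\log s)$. By \eqref{identities}, equation \eqref{eq:w} reads
\begin{equation}\label{eq:eps}
\cL\eps-3Q_\nu^2\eps=-\partial_sw+\tfrac\nu2Z+N,\qquad N=3Q_\nu\eps^2+\eps^3 .
\end{equation}
We treat it as an elliptic equation for $\eps$, and we introduce
\[
D=\big(\mu^2+\|(\partial_sw)^\perp\|^2\big)^{\frac12},\qquad n=\|Q_\nu\eps\|\lesssim s\mu .
\]

\begin{lem}[Pointwise and nonlinear bounds]\label{lem:pointwise}
We have
\begin{equation}\label{Linfty}
|v(t,x)|\le1\quad\text{for }|x|\ge\sqrt{T-t},\qquad\|v(t)\|_{L^\infty}\lesssim e^{s/2}\mu^{-1},
\end{equation}
and, for $f\in X$,
\begin{equation}\label{nonlinear}
\|\eps^2\|\lesssim se^{-s/2}\mu,\qquad|\ip Nf|\lesssim se^{-s/2}\mu\|f\|_X,\qquad\ip{|N|}{Q_\nu}\lesssim s\mu n .
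\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{lem:hardy} gives $|\eps|\lesssim s\mu/y$ for $y\le1$. In particular $|w(s,1)|\lesssim s\mu=o(1)e^{-s/2}$. With \eqref{data:out}, this shows that $|v|\le\frac12$ on the parabolic boundary of the region $|x|>\sqrt{T-t}$. Comparison with the solutions $\pm(4-2t)^{-1/2}$ proves the first bound in \eqref{Linfty}.

It follows that $|\eps|\lesssim e^{-s/2}(1+1/y)$ for all $y$. Thus $\|\eps f\|\lesssim e^{-s/2}\|f\|_X$ by Lemma \ref{lem:hardy}. Now \eqref{nonlinear} follows from
\[
|\ip Nf|\le\|\eps^2\|\big(3\|Q_\nu f\|+\|\eps f\|\big),\qquad\ip{|N|}{Q_\nu}\le3n^2+n\|\eps^2\| .
\]

Finally, let $b(t)=e^{s/2}/\mu$, which is increasing. We have shown that $|v|\le2b+o(1)/|x|$. Suppose that $\|v\|_{L^\infty}$ attains its maximum $B$ over $[0,t]$ at $t_1$, and let $t_2=\max(0,t_1-(2B)^{-2})$. Duhamel's formula gives
\[
B\le\|e^{(t_1-t_2)\Delta}v(t_2)\|_{L^\infty}+B/4 .
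\]
If $t_2=0$, the first term on the right is $O(b(0))$ by \eqref{data:out}. Otherwise it is at most $2b(t)+o(1)B$, since $\|e^{h\Delta}|x|^{-1}\|_{L^\infty}\lesssim h^{-1/2}$. In both cases $B\lesssim b(t)$.
\end{proof}

\subsection{Modulation equations}

\begin{prop}[Modulation equations and inner bounds]\label{prop:mod}
We have
\begin{gather}
a_k'+(k+\tfrac12)a_k=2\nu+O(e^{-s/4}\mu),\qquad0\le k<L,\label{mod:a}\\
|\nu'|+\mu|\kappa'|\lesssim D,\label{mod:nu}\\
n\lesssim\mu^{\frac13}D,\qquad|\kappa|\lesssim\mu(D+s\mu),\label{inner}\\
|J'-\tfrac12J|\lesssim D.\label{mod:J}
\end{gather}
\end{prop}

\begin{proof}
\step{Step 1: Law for $a_k$.} Since $w^3=Q_\nu^3+3Q_\nu^2\eps+N$, the estimates \eqref{expansions} and \eqref{nonlinear} give
\[
\ip{w^3}{\phi_k}=16(k+1)\nu+O\big(\mu^2+\|Q_\nu\phi_k\|\,n+se^{-s/2}\mu\big)=16(k+1)\nu+O(e^{-s/4}\mu).
\]
Projecting \eqref{eq:w} on $\phi_k$ proves \eqref{mod:a}. As $|a_k|\lesssim s\mu$, we also obtain
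\begin{equation}\label{lowmodes}
\|\Pi w^3\|\lesssim\mu,\qquad\|\Pi\partial_sw\|\lesssim s\mu,\qquad\|\partial_sw\|\lesssim D+s\mu .
\end{equation}

\step{Step 2: Laws for $\nu$ and $\kappa$.} Splitting $\partial_sw$ with $\Pi$, we get
\[
\ip{|\partial_sw|}{Q_\nu^3}\lesssim D\|Q_\nu^3\|+s\mu^2\lesssim D/\mu .
\]
Differentiating $\ip{w-Q_\nu}W=0$ and the definition of $\kappa$ yields
\begin{gather*}
\nu'\big(\ip ZW-\ip\eps{\partial_\nu W}\big)=\ip{\partial_sw}W,\\
\kappa'=\ip{\partial_sw}{Q_\nu^3}-\nu'\big(\ip Z{Q_\nu^3}-\ip\eps{\partial_\nu(Q_\nu^3)}\big).
\end{gather*}
The two terms containing $\eps$ are $O(\|\eps\|_X/\mu)=o(1)/\mu$. Also $\ip ZW\approx1/\mu$ and $|\ip Z{Q_\nu^3}|\lesssim1/\mu$. This proves \eqref{mod:nu}.

\step{Step 3: Inner bounds.} By \eqref{eq:eps}, $H(\chi\eps)=F+\chi N$ with
\[
F=\chi\big(-\partial_sw+\tfrac\nu2Z-\tfrac12\Lambda\eps\big)-2\partial_y\chi\,\partial_y\eps-\eps\Delta\chi .
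\]
The function $F$ is supported in $y\le2$. Hence, by \eqref{lowmodes} and Lemma \ref{lem:hardy},
\[
\|F\|_{L^{8/5}}\lesssim\|F\|_{L^2}\lesssim D+s\mu\lesssim sD,\qquad\|\chi N\|_{L^{4/3}}\lesssim s^2\mu^2 .
\]
Next, $\ip\eps W=0$ and $|\chi-\rho|\lesssim y^2\rho$, so
\[
\Big|\int\chi\eps W\Big|\lesssim\ip{|\eps|}{y^2Q_\nu^3}\lesssim\mu\|\eps\|\|Q_\nu^2\|\lesssim s\mu^2 .
\]
Likewise $\|Q_\nu(1-\chi)\eps\|\le8\nu\|\eps\|\lesssim s\mu^2$. Applying \eqref{spec:inverse} to $\chi\eps$, and using $D\ge\mu$, we find
\[
n\lesssim\mu^{\frac12}sD+s^2\mu^2\lesssim\mu^{\frac13}D .
\]

For $\kappa$, pair \eqref{eq:eps} with $Y$. Since $(\cL-3Q_\nu^2)Y=-Q_\nu^3+\frac12\Lambda Y$, $\|Y\|+\|\Lambda Y\|\lesssim\mu$ and $Y\le Q_\nu$, we get
\[
|\kappa|\lesssim\mu\big(\|\eps\|+\|\partial_sw\|+\|\nu Z\|\big)+\ip{|N|}{Q_\nu}\lesssim\mu(D+s\mu)+s\mu n\lesssim\mu(D+s\mu).
\]

\step{Step 4: Law for $J$.} Pair \eqref{eq:eps} with $Z$. By \eqref{identities}, $(\cL-3Q_\nu^2)Z=-\frac12Z-\frac\nu2\partial_\nu Z$, and therefore
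\[
\ip{\partial_sw}Z=\tfrac12\ip{\nu Z+\eps}Z+\tfrac\nu2\ip\eps{\partial_\nu Z}+\ip NZ .
\]
As $\nu Z+\eps=w-2Y$, this gives
\[
J'-\tfrac12J=-\ip YZ+\tfrac\nu2\ip\eps{\partial_\nu Z}+\nu'\ip w{\partial_\nu Z}+\ip NZ .
\]
The first term is bounded by $\int Q_\nu^3=16\nu$. The next two are $O(D)$ by \eqref{mod:nu}, because
\[
\ip{Q_\nu+|\eps|}{|\partial_\nu Z|}\lesssim\nu^{-1}\big(16\nu+n\|Q_\nu\|\big)\lesssim1 .
\]
The last one is bounded by $\nu^{-1}\ip{|N|}{Q_\nu}\lesssim sn\lesssim D$, by \eqref{nonlinear} and \eqref{inner}.
\end{proof}

\subsection{Lyapounov monotonicity}

The Giga--Kohn energy is $\cE(w)=\frac12\|w\|_X^2-\frac14\|w^2\|^2$. We remove the first $L$ modes from its quadratic part and define
\begin{equation}\label{def:F}
\cF=\cE(w)-\tfrac12\|\Pi w\|_X^2-E(Q)=\tfrac12\|w^\perp\|_X^2-\tfrac14\|w^2\|^2-E(Q).
\end{equation}

\begin{prop}\label{prop:lya}
We have
\begin{gather}
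\cF'=-D^2+O(s\mu^2),\label{lya}\\
\tfrac16\|g\|_X^2-C\kappa^2-Cs\mu^2\le\cF\le Cs\mu^2 .\label{Fbounds}
\end{gather}
\end{prop}

\begin{proof}
\step{Step 1: Energy identity.} Equation \eqref{eq:w} gives $(\partial_sw)^\perp=-\cL w^\perp+(w^3)^\perp$. Hence
\[
\cF'=\ip{\cL w^\perp}{(\partial_sw)^\perp}-\ip{w^3}{\partial_sw}=-\|(\partial_sw)^\perp\|^2-\ip{\Pi w^3}{\Pi\partial_sw},
\]
and \eqref{lya} follows from \eqref{lowmodes}.

\step{Step 2: Expansion of $\cF$.} By \eqref{identities}, $\partial_\nu\cE(Q_\nu)=-\frac\nu2\|Z\|^2=O(\nu|\log\nu|)$. Also $\cE(Q_\nu)\to E(Q)$ as $\nu\to0$. Thus $\cE(Q_\nu)=E(Q)+O(s\mu^2)$. In the expansion
\[
\cE(w)=\cE(Q_\nu)-\tfrac\nu2\ip Z\eps+\tfrac12\|\eps\|_X^2-\tfrac32n^2-\ip{Q_\nu\eps}{\eps^2}-\tfrac14\|\eps^2\|^2,
\]
the linear, cubic and quartic terms are $O(s\mu^2)$, by \eqref{potential} and \eqref{nonlinear}. Since $\|\Pi Q_\nu\|_X\lesssim\mu$ and $\|Q_\nu\Pi\eps\|\lesssim s^{3/2}\mu^2$, we have
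\[
\|\Pi w\|_X^2=\|\Pi\eps\|_X^2+O(s\mu^2),\qquad n^2=\|Q_\nu g\|^2+O(s\mu^2).
\]
Therefore
\begin{equation}\label{Fexp}
\cF=\tfrac12\|g\|_X^2-\tfrac32\|Q_\nu g\|^2+O(s\mu^2).
\end{equation}

\step{Step 3: Lower bound.} Let $f=\rho^{1/2}g$. By Lemma \ref{lem:hardy} and \eqref{gap}, with $\gamma+1\ge\frac32$, we have $\int|\partial_yf|^2\le\frac43\|g\|_X^2$. For $V=Q_\nu^3$ or $V=W$,
\[
\int fV=\ip\eps V-\ip{\Pi\eps}V+\int(1-\rho^{1/2})fV=\ip\eps V+O(s\mu^2),
\]
because $|(1-\rho^{1/2})V|\lesssim y^2Q_\nu^3\lesssim\mu Q_\nu^2$. So \eqref{spec:coercive} gives
\[
\|Q_\nu g\|^2\le\tfrac29\|g\|_X^2+C\kappa^2+Cs^2\mu^4 .
\]
Inserting this in \eqref{Fexp} proves the lower bound in \eqref{Fbounds}.

\step{Step 4: Upper bound.} Pair \eqref{eq:eps} with $g$, and use \eqref{potential} and \eqref{nonlinear}:
\[
\|g\|_X^2\le D\|g\|+C(n+\mu)\|g\|_X .
\]
By \eqref{gap} and \eqref{inner}, $\|g\|_X\le\big((\gamma+1)^{-1/2}+o(1)\big)D+C\mu$. With \eqref{Fexp}, this gives the {\L}ojasiewicz type inequality
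\[
(2\gamma+1)\cF\le D^2+Cs\mu^2 .
\]
Hence $\cF'+(2\gamma+1)\cF\le Cs\mu^2$, by \eqref{lya}. On the other hand,
\[
(s\mu^2)'+(2\gamma+1)s\mu^2\ge\tfrac12s\mu^2 .
\]
So it suffices to check the upper bound at $s=s_0$. There $g=s_0\mu_0p_LQ_\nu+O_X(\mu_0)$ by \eqref{data:eps}, and \eqref{Fexp} becomes
\[
\cF(s_0)=\tfrac12(s_0\mu_0p_L)^2\big(\|Q_\nu\|_X^2-3\|Q_\nu^2\|^2\big)+O(s_0\mu_0^2).
\]
The last bracket equals $-2m+o(1)$, which is negative. Thus $\cF(s_0)\le Cs_0\mu_0^2$.
\end{proof}

\section{CLOSING THE BOOTSTRAP AND PROOF OF THEOREM \ref{thm:main}}\label{sec:closing}

\subsection{Closing the bootstrap}

We write $\Phi(p,S)$ for the value of $\Phi$ at time $S$ along the solution with parameter $p$, and we set
\[
A(s)=-\frac{a_{L-1}(s)}{4\gamma s\mu(s)} .
\]

\begin{prop}[Improved control]\label{prop:improved}
Assume that $(p,S)$ is trapped and that $\Phi(p,S)=0$. Then, for $s_0\le s\le\sigma\le S$,
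\begin{equation}\label{A}
|A(\sigma)-A(s)|+\Big|\frac{\nu(s)}{\mu(s)}-A(s)\Big|\lesssim s^{-\frac14}.
\end{equation}
Moreover $\max_j|p_j|\le\frac12$, and on $[s_0,S]$
\begin{equation}\label{improved}
\tfrac34\mu\le\nu\le\tfrac54\mu,\qquad\|\eps\|_X\le(K-1)s\mu .
\end{equation}
\end{prop}

\begin{proof}
\step{Step 1: Control of the dissipation.} Since $\kappa(S)=0$, \eqref{Fbounds} gives $\cF(S)\ge-CS\mu(S)^2$. Integrating \eqref{lya}, and using the upper bound in \eqref{Fbounds}, we obtain
\begin{equation}\label{dissipation}
\int_s^SD^2\,d\sigma\lesssim s\mu(s)^2 .
\end{equation}

\step{Step 2: Control of $\Phi$ and $g$.} We integrate backwards from $S$. By \eqref{mod:nu}, \eqref{inner}, \eqref{dissipation} and the Cauchy--Schwarz inequality,
\[
\kappa(s)^2\le2\int_s^S|\kappa\kappa'|\,d\sigma\lesssim\int_s^SD(D+\sigma\mu)\,d\sigma\lesssim s^{\frac32}\mu(s)^2 .
\]
By \eqref{mod:J} and \eqref{dissipation},
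\[
|J(s)|\lesssim\int_s^Se^{-(\sigma-s)/2}D\,d\sigma\lesssim s^{\frac12}\mu(s).
\]
For $k\le L-2$ we have $k+\frac12\le\gamma-1$, so \eqref{mod:a} gives
\[
|a_k(s)|\lesssim\int_s^Se^{(\gamma-1)(\sigma-s)}\mu\,d\sigma\le\mu(s).
\]
Going back to \eqref{Fbounds} for $g$, we conclude that
\begin{equation}\label{small}
|\Phi|+\|g\|_X\lesssim s^{\frac34}\mu .
\end{equation}

\step{Step 3: The rate.} Insert \eqref{decomp} in $J=\ip{Q_\nu}Z+\ip\eps Z$, and use \eqref{expansions}, \eqref{potential} and \eqref{small}. The result is
\[
64\gamma s\nu+16a_{L-1}=O(s^{\frac34}\mu),\qquad\text{that is,}\qquad\nu=\mu\big(A+O(s^{-\frac14})\big).
\]
Since $(s\mu)'=-\big(\gamma+\frac1{2\gamma s}\big)s\mu$, equation \eqref{mod:a} for $k=L-1$ reads
\[
-4\gamma s\mu A'+2\mu A=2\nu+O(e^{-s/4}\mu)=2\mu A+O(s^{-\frac14}\mu).
\]
Thus $A'=O(s^{-5/4})$, and \eqref{A} follows.

By \eqref{data:Phi}, $A(s_0)=1+o(1)$. So $A$ and $\nu/\mu$ equal $1+o(1)$ on $[s_0,S]$. By \eqref{decomp} and \eqref{small}, $\|\eps\|_X=(4\gamma\|\phi_{L-1}\|_X+o(1))s\mu$. This proves \eqref{improved}. Finally, \eqref{small} at $s=s_0$ and \eqref{data:Phi} give $\mathsf Mp=o(1)$, hence $p=o(1)$.
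\end{proof}

We use the homotopy invariance of the Brouwer degree in the following standard form; see \cite{Ll}. Let $\Omega$ be relatively open in $\R^{L+1}\times[s_0,S_1]$, and let $\Phi:\Omega\to\R^{L+1}$ be continuous with compact zero set. Then the degree at $0$ of $\Phi(\cdot,S)$ on the slice $\{p:(p,S)\in\Omega\}$ does not depend on $S$.

\begin{prop}\label{prop:exist}
There is $p\in\mathbb D$ whose solution exists for all $s\ge s_0$ and satisfies \eqref{A} and \eqref{improved} for all $s_0\le s\le\sigma<\infty$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of trapped pairs. By the local theory and Lemma \ref{lem:mod}, $\Omega$ is relatively open in $\R^{L+1}\times[s_0,\infty)$ and $\Phi$ is continuous on $\Omega$. Let $\Sigma\subset\Omega$ be the zero set of $\Phi$.

We claim that if $(p^j,S^j)\in\Sigma$, $p^j\to p$, and $S\in[s_0,\infty)$ satisfies $S\le\liminf S^j$, then $(p,S)\in\Omega$. Indeed, $p\in\mathbb D$ by Proposition \ref{prop:improved}. By continuous dependence, the solution with parameter $p$ inherits the $L^\infty$ bound in \eqref{Linfty} as long as it exists and $s<S$. Hence it exists on a neighborhood of $[s_0,S]$. The bounds \eqref{improved} describe a closed subset of $X$ contained in $\cU$. They therefore pass to the limit on $[s_0,S]$, and they imply \eqref{boot}. This proves the claim.

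It follows that $\Sigma\cap\{S\le S_1\}$ is compact for every $S_1$. So the degree of $\Phi(\cdot,S)$ is independent of $S$. For $S=s_0$ the slice is $\mathbb D$, and by \eqref{data:Phi} the degree is $\operatorname{sign}\det\mathsf M\ne0$. Hence for each integer $j\ge s_0$ there is $p^j$ with $(p^j,j)\in\Sigma$. Let $p$ be a limit point of this sequence. By the claim, $(p,S)$ is trapped for every $S$, and \eqref{A} and \eqref{improved} pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take the solution given by Proposition \ref{prop:exist}. It is defined on $[0,T)$. Let $\lambda=\nu\sqrt{T-t}$.

\step{Step 1: Blow-up rate.} By \eqref{A} and \eqref{improved}, $A$ converges to some $c\ge\frac34$, and $\nu=(c+O(s^{-1/4}))\mu$. Since $\gamma+\frac12=L$ and $1+\frac1{2\gamma}=\frac{2L}{2L-1}$, this is \eqref{thm:rate}. Lemma \ref{lem:hardy} gives $w(s,\nu)=(Q(1)+o(1))/\nu$. Together with \eqref{Linfty}, this shows that $\|v(t)\|_{L^\infty}\approx1/\lambda$. In particular $v$ blows up at $T$, and the blow-up is of type II.

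\step{Step 2: Convergence.} Let $\tilde v=(1-\chi(y))v$. Then
\[
\partial_t\tilde v-\Delta\tilde v=v^2\tilde v+f,\qquad f=(T-t)^{-\frac32}\big(2\partial_y\chi\,\partial_yw+w\Delta\chi-\tfrac y2w\,\partial_y\chi\big).
\]
The function $f$ is supported in $1\le y\le2$, so $\|f(t)\|_{L^2(dx)}\lesssim e^{s/2}s\mu\le1$. By \eqref{Linfty}, $|v^2\tilde v|\le|\tilde v|$. By \eqref{data:out}, $\|\tilde v(0)\|_{H^1}=o(1)$. Gronwall's lemma bounds $\tilde v$ in $L^2$ on $[0,T)$, and therefore $v^2\tilde v+f$ has norm $o(1)$ in $L^2((0,T)\times\R^4)$. The energy estimate for the linear heat equation now shows that $\tilde v$ extends to a function in $C([0,T];H^1)$, and that $v^*=\tilde v(T)$ satisfies $\|v^*\|_{H^1}=o(1)$. By scaling,
\[
\|v-Q_\lambda-\tilde v\|_{\dot H^1}=\|\chi\eps-(1-\chi)Q_\nu\|_{\dot H^1}\lesssim s\mu,
\]
which tends to $0$ as $t\to T$. This proves \eqref{thm:conv}.

\step{Step 3: Energy.} By \eqref{data:out}, $E(v_0)=E(Q)+o(1)$, which gives the upper bound in \eqref{thm:energy} for $s_0$ large. As $\lambda\to0$, the cross terms in $E(Q_\lambda+v^*)$ tend to $0$; to see this, approximate $v^*$ in $\dot H^1$ by smooth functions with compact support away from the origin. So \eqref{thm:conv} gives $E(v(t))\to E(Q)+E(v^*)$. Since $v^*$ is small in $\dot H^1$, the Sobolev inequality gives $E(v^*)\ge0$. As $v$ is not stationary,
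\[
E(v_0)>\lim_{t\to T}E(v(t))\ge E(Q).
\]
The proof of Theorem \ref{thm:main} is complete.\qed

\appendix

\section{TWO SOBOLEV LEMMAS}\label{app}

\begin{lem}[Gaussian Hardy and Sobolev inequalities]\label{lem:hardy}
For $f\in X$,
\[
\int|\partial_y(\rho^{1/2}f)|^2\le\|f\|_X^2+\tfrac12\|f\|^2,\qquad\|f/y\|+\|f\|_{L^4(y\le2)}+\sup_{y\le2}y|f(y)|\lesssim\|f\|_X .
\]
\end{lem}

\begin{proof}
By density we may assume that $f\in C_c^\infty$. An integration by parts gives
\[
\int|\partial_y(\rho^{1/2}f)|^2=\|\partial_yf\|^2+\|f\|^2-\tfrac1{16}\|yf\|^2,
\]
which proves the first inequality. For the second, apply to $F=\rho^{1/2}f$ the Hardy and Sobolev inequalities on $\R^4$, and the radial bound $y^2F(y)^2\le\frac12\int|\partial_yF|^2$.
\end{proof}

\begin{lem}[Linearization at the soliton]\label{lem:spec}
For $\nu>0$ and radial $f\in\dot H^1(\R^4)$,
\begin{equation}\label{spec:coercive}
\int Q_\nu^2f^2\le\frac16\int|\partial_yf|^2+C\Big(\int fQ_\nu^3\Big)^2+C\Big(\int fW_\nu\Big)^2 .
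\end{equation}
If in addition $f\in C_c^\infty$ and $H_\nu f=F_1+F_2$, then
\begin{equation}\label{spec:inverse}
\|Q_\nu f\|_{L^2}\lesssim\nu^{\frac12}\|F_1\|_{L^{8/5}}+\|F_2\|_{L^{4/3}}+\Big|\int fW_\nu\Big| .
\end{equation}
\end{lem}

\begin{proof}
Both inequalities are invariant under scaling, so we take $\nu=1$. Stereographic projection turns $-\Delta e=\sigma Q^2e$ into the eigenvalue problem for the conformal Laplacian on $\mathbb S^4$; see \cite[Appendix]{BE}. Hence the radial functions in $\dot H^1$ have an orthogonal basis $(e_j)_{j\ge0}$ with
\[
-\Delta e_j=\sigma_jQ^2e_j,\qquad\int Q^2e_ie_j=\delta_{ij},\qquad\sigma_j=\tfrac12(j+1)(j+2)=1,3,6,\dots,
\]
where $e_0$ is a multiple of $Q$ and $e_1$ is a multiple of $\Lambda Q$. Write $f=\sum f_je_j$. Then $f_0$ and $f_1$ are fixed multiples of $\int fQ^3$ and $\int fW_1$, and
\[
\int Q^2f^2=\sum f_j^2,\qquad\int|\partial_yf|^2=\sum\sigma_jf_j^2 .
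\]
This proves \eqref{spec:coercive}.

Next, $(-\Delta)^{-1}H_1f=\sum(1-3/\sigma_j)f_je_j$, and $|1-3/\sigma_j|\ge\frac12$ for $j\ne1$. By H\"older's inequality,
\begin{align*}
\|Qf\|_{L^2}&\le|f_1|+2\|Q(-\Delta)^{-1}(F_1+F_2)\|_{L^2}\\
&\le|f_1|+2\|Q\|_{L^{8/3}}\|(-\Delta)^{-1}F_1\|_{L^8}+2\|Q\|_{L^4}\|(-\Delta)^{-1}F_2\|_{L^4}.
\end{align*}
By the Hardy--Littlewood--Sobolev inequality, $(-\Delta)^{-1}$ maps $L^{8/5}$ to $L^8$ and $L^{4/3}$ to $L^4$. This proves \eqref{spec:inverse}.
\end{proof}

\end{document}
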